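\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\Hb}{\overline{H}}
\newtheorem{thi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The unstable homology of automorphism groups of free groups as functor homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the rational homology of $\Aut(F_n)$, in every rank and every degree, as groups of extensions between two explicit polynomial functors on free groups. One is the abelianization. The other is obtained by iterating the intersection pairing of loops on a surface. The same family of functors also gives the homology with algebraic coefficients.

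The proof goes through Kontsevich's Lie algebra of symplectic derivations. A cancellation theorem decomposes its stable homology with polynomial coefficients in terms of functor homology, and determines its invariants.
\end{abstract}

\noindent{\em MSC 2020:} 18A25, 18G15, 18G85, 17B56, 20E36, 20J06.

\noindent{\em Keywords:} automorphisms of free groups, polynomial functors, functor homology, symplectic derivations, graph complexes.

\section*{Introduction}

This article concerns the homology of the groups $\Aut(F_n)$ outside the stable range. Within that range, Galatius \cite{Gal} determined the homology with constant coefficients. Polynomial coefficients were then treated by Djament and Vespa \cite{DV15}, Djament \cite{Dj}, Randal-Williams \cite{RW} and Lindell \cite{Li}. Djament's Hodge decomposition gives the answer in terms of functor homology over the category $\gr$ of free groups of finite rank.

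That decomposition requires the rank to be large compared with the degree. It also takes the homology with constant coefficients as an input, which \cite{Dj} regards as apparently inaccessible to functor homology. Yet the rational homology in positive degrees is entirely unstable, and there is a great deal of it \cite{BV}. We show that, over $\Q$, both restrictions can be removed.

\subsubsection*{Homology in every rank}

Let $(V,\omega)$ be a symplectic $\Q$-vector space of countable dimension, $L$ the free Lie algebra on $V$, and $T$ the tensor algebra, with the Hopf structure for which $V$ is primitive. Define $\rho:T\otimes T\to T$ by
\[\rho(ax,x'b)=\omega(x,x')\,ab\quad(a,b\in T,\ x,x'\in V),\qquad \rho(1,-)=\rho(-,1)=0.\]
This is the graded form of the homotopy intersection pairing of a surface \cite{MT}.

Let $I_m(F_k)$ be spanned by the linear forms on $T^{\otimes k}$ built from the structure maps of the Hopf algebra, permutations of factors, and exactly $m$ copies of $\rho$. These spaces form a polynomial functor $I_m$ on $\gr$, of degree at most $2m$, with finite-dimensional values. Write $\ab$ for the functor $G\mapsto G_{ab}\otimes\Q$. Our first result is Theorem~\ref{th-aut} in the text.

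\begin{thi}\label{i1}
For all $n\geq 1$ and all $j$, there is an isomorphism
\[H_j(\Aut(F_n);\Q)\simeq\Ext^{2n-1-j}_{\gr}(\ab,I_n).\]
\end{thi}

The sum $I=\bigoplus_m I_m$ is a commutative algebra. Hence the groups $\Ext^*_\gr(\ab^{\otimes S},I_m)$, for finite sets $S$, carry external products. Let $Q^i(s,m)$ be the quotient of $\Ext^i_\gr(\ab^{\otimes s},I_m)$ by the products coming from decompositions of $\{1,\dots,s\}$ into two non-empty sets. The next statement combines Theorem~\ref{th-mult} and Corollary~\ref{cor-tw}.

\begin{thi}\label{i2}
The algebra formed by the groups $\Ext^*_\gr(\ab^{\otimes S},I_m)$ is a free twisted commutative algebra. For $n\geq1$, $q\geq0$ and $H=\ab(F_n)$, its indecomposables are
\[Q^i(q+1,n+q)\simeq\bigoplus_{r=0}^q H_{2n-1+q-r-i}\big(\Aut(F_n);H^{\otimes r}\big)^{\oplus\binom{q}{r}}.\]
\end{thi}

Every irreducible algebraic representation of $\mathrm{GL}_n$, restricted to $\mathrm{GL}_n(\mathbb{Z})$, is a summand of some $H^{\otimes r}$. So covariant, contravariant and mixed coefficients all appear in this formula.

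\subsubsection*{A decomposition for symplectic derivations}

Both theorems come from a stable statement about another object, the Lie algebra $\h$ of symplectic derivations of $L$. A polynomial functor $X$ on $\gr$ has a value $X(L)$, which is an $\h$-module. For example, $\ab(L)=V$. Let $Y_m$ be the contravariant functor dual to $I_m$, and put $Y=\bigoplus_mY_m$. The following is Theorem~\ref{th-dec}.

\begin{thi}\label{i3}
For every polynomial functor $X$ on $\gr$ there is a natural isomorphism
\[H_*(\h,\spl;X(L))\simeq H_*(\h,\spl;\Q)\otimes\Tor^\gr_*(Y,X).\]
\end{thi}

The proof first produces $Y$ as a functor of coinvariants. Its explicit description is a first fundamental theorem of invariant theory for $\h$ (Theorem~\ref{th-inv}).

\begin{thi}\label{i4}
The $\h$-invariant linear forms on the part of degree $2m$ of $T^{\otimes k}$ are exactly the elements of $I_m(F_k)$.
\end{thi}

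These results are structural, and they hold only over $\Q$. They fall short of a calculation of the unstable homology: we obtain no new Betti number of $\Aut(F_n)$ and no new vanishing range.

\subsubsection*{Organization of the article}

Part~\ref{p1} proves the four theorems, assuming the cancellation Theorem~\ref{th-can}. Section~\ref{s1} fixes notation, Section~\ref{s2} contains the main results, and Section~\ref{s3} treats products and twisted coefficients. Part~\ref{p2} proves Theorem~\ref{th-can}.

\subsubsection*{Links with other work}

The relation between $\h$ and automorphisms of free groups is due to Kontsevich \cite{Ko}; see also Conant and Vogtmann \cite{CV}. We use its extension to graphs with hairs, by Conant, Kassabov and Vogtmann \cite{CKV}, which is developed further in \cite{CHKV}. That extension amounts to taking coefficients on which the positive part of $\h$ acts trivially. Our contribution is to show that the tensor powers of $L$, on which it acts non-trivially, are acyclic up to the homology with constant coefficients.

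Theorem~\ref{i3} is modelled on the comparison theorems of Djament and Vespa \cite{DV10,DV15} for discrete groups. Powell \cite{Po} interprets hairy graph homology through Koszul complexes over Brauer categories. Here the base category is $\gr$, and the functor $I$ consists of invariants of $\h$.

In the commutative setting, Arone and Turchin \cite{AT} relate hairy graph homology to functor homology with coefficients coming from configuration spaces. The cancellation in Part~\ref{p2} adapts the argument used there at an external vertex of Kontsevich's complex of graphs \cite{LV}. Finally, the small complex of Theorem~\ref{th-aut} should be compared with the degree filtration of Hatcher and Vogtmann \cite{HV}, which we do not use.

\part{Homology in every rank}\label{p1}

\section{Notation and general background}\label{s1}

All vector spaces are over $\Q$.

\paragraph*{Functors on free groups.}
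The functors $P_k:G\mapsto\Q[G^k]$ are projective generators of the category of functors from $\gr$ to vector spaces. They satisfy $P_k\otimes P_l=P_{k+l}$. For $X$ covariant and $Z$ contravariant, we have $\mathrm{Hom}(P_k,X)=X(F_k)$ and $Z\otimes_\gr P_k=Z(F_k)$. Consequently
\begin{equation}\label{dual}
\Ext^i_\gr(X,Z^*)\simeq\Tor_i^\gr(Z,X)^*.
\end{equation}

A free group has no homology above degree $1$. So the unnormalized bar complex gives a projective resolution $B\to\ab$ with $B_i=P_{i+1}$, and $B^{\otimes S}$ is a projective resolution of $\ab^{\otimes S}$.

Every polynomial functor has a finite filtration with quotients of the form $\ab^{\otimes s}\otimes_{\mathfrak{S}_s}N$, where $N$ is a representation of the symmetric group \cite{DV15,DPV}. Each such quotient is a summand of a direct sum of copies of $\ab^{\otimes s}$.

\paragraph*{Symplectic derivations.}
Fix a symplectic basis $p_1,q_1,p_2,q_2,\dots$ of $V$, with $\omega(p_i,q_i)=1$. Its elements are called {\em letters}.

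For $d\geq2$, let $\h(d)$ be the space of cyclically invariant tensors in $V\otimes L_{d-1}\subset V^{\otimes d}$. A tensor $\sum x\otimes u$ acts on $L$ and on $T$ as the derivation sending $v\in V$ to $\sum\omega(x,v)u$. This identifies $\h=\bigoplus_d\h(d)$ with the union, over $g$, of the Lie algebras of derivations of the free Lie algebra on the first $2g$ letters that kill $\sum_{i\leq g}[p_i,q_i]$. We put
\[\spl=\h(2),\qquad\h^+=\bigoplus_{d\geq3}\h(d).\]

The elements of $\h$ are combinations of trivalent trees with leaves labelled by $V$. The bracket is the sum of all ways of joining two trees along a pair of leaves, weighted by $\omega$ \cite{Ko,CV}. Choosing a leaf as root gives the following standard property.
\begin{itemize}
\item[(R)] Let $z$ be a letter. Send an element of $\h$ of degree one in $z$ to the element $u$ such that $z\otimes u$ is its part beginning with $z$. This is a bijection onto the free Lie algebra on the other letters.
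\end{itemize}

Since $T$ is a cocommutative Hopf algebra, there is a contravariant functor $A$ on $\gr$ with $A(F_k)=T^{\otimes k}$. Homomorphisms act through the structure maps of $T$, and $A(G*G')=A(G)\otimes A(G')$ naturally. The action of $\h$ commutes with the structure maps, so $A$ takes values in $\h$-modules.

Call an $\h$-module {\em tensorial} if it is a subquotient of a direct sum of modules $T^{\otimes k}$, by submodules which are Schur functors of $V$. Examples are $L^{\otimes k}$, $\Lambda^kL$ and $V=L/[L,L]$. Morphisms of tensorial modules are the equivariant maps of Schur functors.

The Poincar\'e--Birkhoff--Witt isomorphism $T\simeq\bigoplus_lS^l(L)$ is such a morphism. Explicitly, let $\pi:T\to L$ be the convolution logarithm of the identity. It is a projection onto $L$, and
\begin{equation}\label{pbw}
\mathrm{id}_T=\sum_{l\geq0}\frac1{l!}\,\mu^{(l)}\circ\pi^{\otimes l}\circ\Delta^{(l)},
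\end{equation}
where $\mu^{(l)}$ and $\Delta^{(l)}$ are the iterated product and coproduct \cite[Chapter~3]{Re}. In each degree the sum is finite, and $\pi$ is a finite combination of composites of structure maps.

\paragraph*{Graphs.}
For a tensorial module $M$, the relative homology $H_*(\h,\spl;M)$ is computed by the Chevalley--Eilenberg complex
\[C_i(M)=(\Lambda^i\h^+\otimes M)_{\spl}.\]

Let $W_e$ be the group generated by the permutations of the indices $1,\dots,e$ and the substitutions $(p_a,q_a)\mapsto(q_a,-p_a)$ for $a\leq e$. The fundamental theorems of symplectic invariant theory describe the $\spl$-coinvariants of a homogeneous Schur functor of $V$. They vanish in odd degree. In degree $2e$ they are the $W_e$-coinvariants of the part which is multilinear in $p_1,q_1,\dots,p_e,q_e$.

The multilinear part of $\Lambda^i\h^+\otimes M$ splits according to the distribution of the letters among the $i$ derivations and $M$. A distribution defines a graph. It has $i$ {\em ordinary} vertices of valence at least $3$, one {\em distinguished} vertex for $M$, and one edge for each pair $\{p_a,q_a\}$.

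The differential is a sum over the edges which are not loops. Each term contracts its edge, by the bracket if both ends are ordinary, and by the action on $M$ otherwise. It therefore preserves the connected components and the {\em weight} $e-i$. We indicate the weight by a subscript.

Let $\Cb(M)\subset C(M)$ be the subcomplex of connected graphs, and $\Hb_*(M)$ its homology. Separating off the component of the distinguished vertex gives a natural isomorphism of complexes
\begin{equation}\label{split}
C(M)\simeq C(\Q)\otimes\Cb(M).
\end{equation}
The functor $\Cb$ is exact and commutes with direct sums. It vanishes in negative weights, because a connected graph with $i+1$ vertices has at least $i$ edges. We have $\Hb_0(M)=M_\h$, with weight $m$ corresponding to degree $2m$.

\paragraph*{Graphs with hairs.}
Take $M=V^{\otimes S}$, on which $\h^+$ acts by zero. Deleting the distinguished vertex leaves a graph with hairs labelled by $S$, in which every component has a hair. Thus
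\begin{equation}\label{hair}
\Cb(V^{\otimes S})\simeq\bigoplus_{\mathcal{P}}\ \bigotimes_{E\in\mathcal{P}}\mathcal{G}(E),
\end{equation}
where $\mathcal{P}$ runs over the partitions of $S$, and $\mathcal{G}(E)$ is the complex of connected Lie graphs with hairs labelled by $E$.

Let $\mathcal{G}_n(E)$ be the part of first Betti number $n$, and put $s=|E|$. A graph in it with $i$ ordinary vertices has $n-1+i+s$ edges, hairs included. So its weight is $n+s-1$.

Put $\Gamma_{n,s}=F_n^{s-1}\rtimes\Aut(F_n)$ for $s\geq1$. The following is the only result on automorphisms of free groups that our proofs use.

\begin{thm}[{Conant--Kassabov--Vogtmann \cite[Theorem~11.1]{CKV}}]\label{ckv}
If $s=|E|\geq1$ and $2n+s\geq3$, there is an isomorphism of vector spaces
\[H_i(\mathcal{G}_n(E))\simeq H^{2n-2+s-i}(\Gamma_{n,s};\Q).\]
\end{thm}

The formula also holds for $(n,s)=(0,2)$, where the only graph is a single edge. For $(n,s)=(0,1)$ there is no graph.

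\section{Main results}\label{s2}

For $k\geq0$, put
\[D_k=\bigoplus_{a=1}^kL^{\otimes(a-1)}\otimes T\otimes L^{\otimes(k-a)},\]
so that $D_0=0$. Define $\eta:L\otimes L^{\otimes k}\to D_k$ by
\[\eta(u\otimes v_1\otimes\dots\otimes v_k)=\big(v_1\otimes\dots\otimes\rho(v_a,u)\otimes\dots\otimes v_k\big)_{1\leq a\leq k}.\]
Part~\ref{p2} is devoted to the next statement.

\begin{thm}\label{th-can}
The pairing $\rho$ is $\h$-equivariant. For all $k\geq0$ and all $m$, the map $\eta$ induces an isomorphism
\[\Hb_*(L^{\otimes(k+1)})_m\xrightarrow{\ \simeq\ }\Hb_*(D_k)_{m-1}.\]
\end{thm}

\begin{cor}\label{acy}
If $M$ is a summand of a direct sum of tensorial modules $T^{\otimes k}$, then $\Hb_i(M)=0$ for all $i>0$.
\end{cor}

\begin{proof}
We argue by induction on the weight $m$, for all such $M$ at once. There is nothing to prove for $m<0$.

By the Poincar\'e--Birkhoff--Witt theorem, $T^{\otimes k}$ is a direct sum of summands of tensor powers of $L$. So it suffices to treat $M=L^{\otimes l}$. If $l=0$, then $\Cb(M)=\Q$ in degree $0$. If $l\geq1$, Theorem~\ref{th-can} identifies $\Hb_i(M)_m$ with $\Hb_i(D_{l-1})_{m-1}$. The module $D_{l-1}$ is a summand of a sum of tensor powers of $T$, so the induction hypothesis applies.
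\end{proof}

In degree $0$, the same recursion describes the invariants.

\begin{thm}\label{th-inv}
The $\h$-invariant linear forms on the part of degree $2m$ of $T^{\otimes k}$ are exactly the elements of $I_m(F_k)$.
\end{thm}

\begin{proof}
The structure maps preserve the degree, $\rho$ lowers it by $2$, and all of them are equivariant. So the elements of $I_m(F_k)$ are invariant and supported in degree $2m$.

We prove the converse by induction on $m$, for all $k$. For $m=0$ the only forms are the multiples of the counit. Let $m\geq1$. By \eqref{pbw}, the identity of $T^{\otimes k}$ is, in degree $2m$, a finite sum of equivariant composites
\[T^{\otimes k}\to L^{\otimes l}\to T^{\otimes k},\qquad l\geq1,\]
whose first arrows are built from structure maps. It is therefore enough to show that an invariant form $f$ of degree $2m$ on $L^{\otimes l}$ is the restriction of an element of $I_m(F_l)$.

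By Theorem~\ref{th-can} in degree $0$, we have $f=f'\circ\eta$ for an invariant form $f'$ of degree $2m-2$ on $D_{l-1}$. Using $\pi$, each component of $f'$ extends to an invariant form on $T^{\otimes(l-1)}$. That extension lies in $I_{m-1}(F_{l-1})$ by induction. Each component of $\eta$ uses $\rho$ once, which gives the result.
\end{proof}

It follows that $I_m$ is a functor, dual to the part $Y_m$ of weight $m$ of
\[Y=A_\h.\]
Its values are finite-dimensional, as already the $\spl$-coinvariants of $T^{\otimes k}$ are so in each degree. The $k$-th cross effect of $A$ at $(\mathbb{Z},\dots,\mathbb{Z})$ is the $k$-th tensor power of the augmentation ideal of $T$, which vanishes in degrees below $k$. So $Y_m$ and $I_m$ are polynomial of degree at most $2m$.

For a functor $X$ on $\gr$, define the tensorial module
\[X(L)=A\otimes_\gr X.\]

\begin{lm}\label{flat}
We have $\ab^{\otimes S}(L)=V^{\otimes S}$. If $X$ is polynomial, then $\Tor_i^\gr(A,X)=0$ for $i>0$.
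\end{lm}

\begin{proof}
The complex $A\otimes_\gr B$ is the bar complex of the augmented algebra $T$, shifted by one. Its homology in degree $i$ is $\Tor^T_{i+1}(\Q,\Q)$. This is $V$ for $i=0$ and zero otherwise.

Since $A$ takes free products to tensor products, $A\otimes_\gr B^{\otimes S}=(A\otimes_\gr B)^{\otimes S}$. This proves both assertions for $\ab^{\otimes S}$. The filtration recalled in Section~\ref{s1} gives the general case.
\end{proof}

\begin{thm}\label{th-dec}
For a polynomial functor $X$ there are natural isomorphisms
\[\Hb_i(X(L))_m\simeq\Tor_i^\gr(Y_m,X)\]
and
\[H_*(\h,\spl;X(L))\simeq H_*(\h,\spl;\Q)\otimes\Tor_*^\gr(Y,X).\]
\end{thm}

\begin{proof}
Choose a resolution $R\to X$ by direct sums of functors $P_k$. By Lemma~\ref{flat}, $R(L)$ is a resolution of $X(L)$ by direct sums of modules $T^{\otimes k}$. Consider the two augmentations of the first-quadrant double complex $\Cb(R(L))$:
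\begin{equation}\label{zig}
\Cb(X(L))\longleftarrow\mathrm{Tot}\,\Cb(R(L))\longrightarrow R(L)_\h=Y\otimes_\gr R.
\end{equation}
The left one is a quasi-isomorphism because $\Cb$ is exact. The right one is a quasi-isomorphism by Corollary~\ref{acy}. Both preserve the weight, which gives the first formula. The second follows from \eqref{split}.
\end{proof}

Let $\Omega_n^k$ be the space of $\h$-invariant alternating $k$-linear forms on $L$ of total degree $2n$. These spaces form a finite-dimensional subcomplex $\Omega_n$ of the Chevalley--Eilenberg cochains of $L$.

\begin{thm}\label{th-aut}
For all $n\geq1$ and all $j$,
\[H_j(\Aut(F_n);\Q)\simeq\Ext_\gr^{2n-1-j}(\ab,I_n)\simeq H^{2n-j}(\Omega_n).\]
\end{thm}

\begin{proof}
For a set $S$ with one element, \eqref{hair} identifies $\Cb(V)_n$ with $\mathcal{G}_n(S)$. Theorems~\ref{ckv} and~\ref{th-dec} then give
\[H^{2n-1-i}(\Aut(F_n);\Q)\simeq\Hb_i(V)_n\simeq\Tor_i^\gr(Y_n,\ab).\]
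These spaces are finite-dimensional. Dualizing by \eqref{dual} gives the first isomorphism.

Since $L$ is free, its Chevalley--Eilenberg complex gives a resolution
\[\cdots\to\Lambda^3L\to\Lambda^2L\to L\to V\to0.\]
The modules $\Lambda^kL$ satisfy Corollary~\ref{acy}. So the argument used for \eqref{zig} identifies $\Hb_i(V)$ with the homology of $(\Lambda^*L)_\h$ in degree $i+1$. Dualizing in weight $n$ gives the second isomorphism.
\end{proof}

\begin{rem}
For $n=1$ we have $I_1=\Lambda^2\ab$, generated by the algebraic intersection number. The theorem says that $\Ext^i_\gr(\ab,\Lambda^2\ab)$ is $\Q$ for $i=1$ and zero otherwise. This agrees with Vespa's calculation \cite{Ve}.

In the other direction, Kupers, Miller and Patzt have shown that the Morita classes, which have degree $4k$ and rank $2k+2$, are non-zero (see \cite{GVW}). Hence, in each degree $4k+4$ with $k\geq1$, there is an invariant $4$-cocycle on $L$ which is not the coboundary of an invariant cochain.
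\end{rem}

\section{Multiplicative structure and twisted coefficients}\label{s3}

The functor $A$ takes values in cocommutative coalgebras, so $I$ takes values in commutative algebras. For disjoint finite sets $S$ and $S'$ we obtain external products
\[\Ext_\gr^*(\ab^{\otimes S},I_m)\otimes\Ext_\gr^*(\ab^{\otimes S'},I_{m'})\to\Ext_\gr^*(\ab^{\otimes(S\sqcup S')},I_{m+m'}).\]
They make these groups into a twisted commutative algebra, that is, a graded-commutative algebra in symmetric sequences.

\begin{thm}\label{th-mult}
This twisted commutative algebra is free. For $n\geq0$, $s\geq1$ and $(n,s)\neq(0,1)$, its indecomposables are
\[Q^i(s,n+s-1)\simeq H_{2n-2+s-i}(\Gamma_{n,s};\Q).\]
For $s\geq1$ they vanish in all other weights.
\end{thm}

\begin{proof}
Let $M$ and $M'$ be tensorial modules. In a graph of $\Cb(M\otimes M')$, split the distinguished vertex in two, according to whether a letter lies in $M$ or in $M'$. The result has one or two components. Define
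\[\delta:\Cb(M\otimes M')\to\Cb(M)\otimes\Cb(M')\]
to be zero in the first case. In the second case, let it be the tensor product of the two components, with the Koszul sign.

A contraction never merges the two new vertices, and it preserves connected components. So $\delta$ is a chain map. It is natural in $M$ and $M'$. In degree $0$, its dual sends a pair of invariant forms to their tensor product.

On $\mathrm{Hom}(P_k,I)\otimes\mathrm{Hom}(P_l,I)$, the external product also sends a pair of forms on $T^{\otimes k}$ and $T^{\otimes l}$ to their tensor product. Apply $\delta$ to \eqref{zig}, with the resolutions $B^{\otimes S}$, $B^{\otimes S'}$ and their tensor product. This shows that the external product on $\Ext$ is dual to the map induced by
\[\delta:\Cb(V^{\otimes(S\sqcup S')})\to\Cb(V^{\otimes S})\otimes\Cb(V^{\otimes S'}).\]

Under \eqref{hair}, this map is the projection onto the partitions that refine $\{S,S'\}$. The dual algebra is therefore free on the duals of the spaces $H_*(\mathcal{G}_n(E))$. Theorem~\ref{ckv} identifies these generators.
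\end{proof}

\begin{cor}\label{cor-tw}
For $n\geq1$, $q\geq0$ and $H=\ab(F_n)$,
\[Q^i(q+1,n+q)\simeq\bigoplus_{r=0}^qH_{2n-1+q-r-i}\big(\Aut(F_n);H^{\otimes r}\big)^{\oplus\binom qr}.\]
If $U$ is an irreducible algebraic representation of $\mathrm{GL}_n$, there is a $q$ such that, for all $j$, the group $H_j(\Aut(F_n);U)$ is a summand of $\Ext_\gr^{2n-1-j}(\ab^{\otimes(q+1)},I_{n+q})$.
\end{cor}

\begin{proof}
The bar complex of $F_n$ is the direct sum of $\Q$ and its part of positive degree. The latter maps quasi-isomorphically onto $H$, placed in degree $1$. Both facts are $\Aut(F_n)$-equivariant. Taking $q$-th tensor powers and then hyperhomology, we get
\[H_k(\Gamma_{n,q+1};\Q)\simeq\bigoplus_rH_{k-r}(\Aut(F_n);H^{\otimes r})^{\oplus\binom qr}.\]
The formula now follows from Theorem~\ref{th-mult}.

For large $t$, the representation $U\otimes\det^{2t}$ is polynomial, hence a summand of some $H^{\otimes q}$. The character $\det^2$ is trivial on $\mathrm{GL}_n(\mathbb{Z})$. So the term $r=q$ gives the last assertion.
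\end{proof}

\part{The cancellation theorem}\label{p2}

\section{Equivariance of the intersection pairing}

\begin{lm}\label{equiv}
For $\theta\in\h$ and $c,c'\in T$, we have $\theta\rho(c,c')=\rho(\theta c,c')+\rho(c,\theta c')$.
\end{lm}

\begin{proof}
Both sides vanish if $c$ or $c'$ is a scalar. For $c,c'$ in the augmentation ideal, we have $\rho(ac,c'b)=a\rho(c,c')b$. Since $\theta$ is a derivation preserving that ideal, it suffices to treat $c=x$ and $c'=x'$ in $V$. The left side is then zero.

Write $\theta=\sum x_1\otimes\dots\otimes x_d$. Then
\[\rho(\theta x,x')=\sum\omega(x_1,x)\,\omega(x_d,x')\,x_2\cdots x_{d-1},\]
\[\rho(x,\theta x')=\sum\omega(x_1,x')\,\omega(x,x_2)\,x_3\cdots x_d.\]
By cyclic invariance of $\theta$, the second sum equals $\sum\omega(x_d,x')\,\omega(x,x_1)\,x_2\cdots x_{d-1}$. This is the negative of the first.
\end{proof}

Hence $\eta$ is equivariant, and it induces a chain map $C(L\otimes L^{\otimes k})\to C(D_k)$. On a multilinear element, each term of this map erases one pair of letters, which forms a loop at the distinguished vertex. So it restricts to a chain map
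\[\eta_*:\Cb(L\otimes L^{\otimes k})_m\to\Cb(D_k)_{m-1}.\]

\section{End of the proof of Theorem~\ref{th-can}}

Put $K=\Cb(L\otimes L^{\otimes k})$. Write its multilinear generators as $c\otimes u\otimes w$, with $c\in\Lambda^*\h^+$, $u\in L$ and $w\in L^{\otimes k}$. As a graded vector space, $K=K'\oplus K''\oplus K'''$, where:
\begin{itemize}
\item in $K'$, the element $u$ is a letter whose partner occurs in $w$;
\item in $K''$, the element $u$ is a letter whose partner occurs in $c$;
\item in $K'''$, the element $u$ has length at least $2$.
\end{itemize}

Consider generators with $e$ edges. The group $W_e$ permutes transitively the $2e$ lines spanned by the letters. The stabilizer of $\Q p_e$ is $W_{e-1}\times\{\pm1\}$. The sign changes both $p_e$ and $q_e$, so it acts trivially on multilinear elements. Therefore the part of $K'\oplus K''$ with $e$ edges is the space of $W_{e-1}$-coinvariants of the span of the generators $c\otimes p_e\otimes w$.

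\begin{lm}\label{l1}
The space $K'$ is a subcomplex, and $\eta_*$ maps it isomorphically onto $\Cb(D_k)$.
\end{lm}

\begin{proof}
In a generator of $K'$, the edge $\{p_e,q_e\}$ is a loop. It is never contracted, so $K'$ is a subcomplex.

Write $w=v_1\otimes\dots\otimes v_k$, with $q_e$ occurring in $v_a$. A Lie element of degree one in $q_e$ is uniquely of the form $\mathrm{ad}(t)(q_e)$, with $t$ in the tensor algebra on the other letters. Its part ending in $q_e$ is $tq_e$. So, if $v_a=\mathrm{ad}(t)(q_e)$, then $\rho(v_a,p_e)=-t$. Also $\rho(v_b,p_e)=0$ for $b\neq a$.

Thus $\eta_*$ sends the generator to
\[-\,c\otimes v_1\otimes\dots\otimes t\otimes\dots\otimes v_k,\]
in the $a$-th summand of $D_k$. This is a $W_{e-1}$-equivariant bijection onto the multilinear elements with $e-1$ edges. It only removes a loop, so connected graphs correspond to connected graphs.
\end{proof}

\begin{lm}\label{l2}
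The complex $K/K'$ is acyclic.
\end{lm}

\begin{proof}
The action of $\h^+$ never shortens $u$, so $K'''$ is a subcomplex of $K/K'$. Hence $K/K'$ is, up to a shift, the mapping cone of the component $\phi:K''\to K'''$ of the differential. We show that $\phi$ is bijective.

A generator of $K''$ can be written $(\theta\wedge c')\otimes p_e\otimes w$, where $\theta$ is the derivation containing $q_e$. The only term of its differential that lengthens $p_e$ is the action of $\theta$ on that letter. So, with a sign depending only on the homological degree,
\[\phi\big((\theta\wedge c')\otimes p_e\otimes w\big)=\pm\,c'\otimes\theta(p_e)\otimes w.\]

We have $\theta(p_e)=-u$, where $q_e\otimes u$ is the part of $\theta$ beginning with $q_e$. By (R), as $\theta$ runs over the elements of $\h^+$ multilinear in $q_e$ and a given set of other letters, $u$ runs bijectively over the Lie elements multilinear in that set. The condition $\theta\in\h^+$ says exactly that $u$ has length at least $2$.

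This bijection is $W_{e-1}$-equivariant. It contracts one edge, so again connected graphs correspond to connected graphs. It therefore maps the part of $K''$ with $e$ edges isomorphically onto the part of $K'''$ with $e-1$ edges.
\end{proof}

By Lemma~\ref{l2}, the inclusion $K'\subset K$ is a quasi-isomorphism. By Lemma~\ref{l1}, its composite with $\eta_*$ is an isomorphism. So $\eta_*$ is a quasi-isomorphism, which together with Lemma~\ref{equiv} proves Theorem~\ref{th-can}.\qed

\end{document}
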